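\documentclass[10pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsfonts, amssymb, amsthm, amsmath}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Ue}{U}
\DeclareMathOperator{\Sa}{S}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\GVar}{GVar}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\F}{\mathbb F}

\begin{document}
\title{A short proof of the coisotropy criterion for bounded $(\g,\kk)$-modules}
\author{Claude}
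\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a connected reductive subgroup of the adjoint group of a semisimple Lie algebra $\g$, over an algebraically closed field of characteristic 0. A theorem of A.~Petukhov states that a simple $(\g,\kk)$-module has bounded $\kk$-multiplicities exactly when $K$ acts coisotropically on the associated variety of its annihilator.

We give a short proof which needs no structure theory of Hamiltonian or spherical varieties. One implication comes from Euler's identity at a point of a closed $K$-orbit. The other is a dimension count based on Weyl's formula.

{\bf Key words:} bounded modules, coisotropic actions, moment map, nilpotent orbits.

{\bf AMS subject classification.} 13A50, 17B08, 17B10, 17B35, 53D20.
\end{abstract}
\maketitle

\section{Introduction}
Bounded $(\g,\kk)$-modules include the multiplicity free Harish-Chandra modules and the weight modules with bounded weight multiplicities. Penkov and Serganova~\cite{PS} showed that boundedness of a simple $(\g,\kk)$-module depends only on its annihilator. Petukhov~\cite[Theorem~3.1]{P2} proved that it depends only on the associated variety of the annihilator, the criterion being that this variety is $K$-coisotropic.

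We know of two earlier approaches to this theorem. The proof in~\cite{P2} uses Losev's equidimensionality theorem for Hamiltonian actions~\cite{Lo}, the formula of Timashev and Zhgoon relating complexity to corank~\cite{TZh}, Gabber's involutivity theorem, an isotropy theorem for associated varieties of admissible modules, and the fact that coisotropy passes to the boundary of a nilpotent orbit~\cite{AP}. Kitagawa~\cite{Ki} treats more general branching problems by means of polynomial identities, and he relies on~\cite{Lo} for the link with coisotropy.

The proof below uses none of these results. We take from the literature Joseph's irreducibility theorem, which is already needed to state the criterion, and textbook facts on reductive groups. The geometric input consists of Lemmas~\ref{Lnull} and~\ref{Limage}, and both are proved directly.

Several steps have precedents. Deducing boundedness from the finiteness of $(\Ue(\g)/\Ann M)^K$ over the centre of $\Ue(\kk)$ is the route of~\cite{Ki}. The conclusion of Lemma~\ref{Lnull} is what~\cite{P2,Ki} obtain from~\cite{Lo}, so our contribution there is the proof. Lemma~\ref{Limage} is a weak substitute for the comparison of moment images in~\cite{TZh}; the use of logarithmic derivatives of highest weight vectors in it comes from Knop's work on cotangent bundles~\cite{Kn}. The passage from a module to functions on its associated variety follows~\cite{P1,P2}, and our count with Weyl's formula refines the bound on Gelfand--Kirillov dimension in~\cite{PS}.

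\section{Definitions}
The ground field $\F$ is algebraically closed of characteristic 0. Throughout, $\g$ is a semisimple Lie algebra, $G$ is its adjoint group, and $\kk\subset\g$ is {\it algebraically reductive}, which means that it is the Lie algebra of a connected reductive subgroup $K\subset G$.

\subsection{$(\g,\kk)$-modules}
A {\it $(\g,\kk)$-module} is a $\g$-module $M$ on which $\kk$ acts locally finitely. It is {\it bounded} if the multiplicities $[M:V]$ of the simple finite-dimensional $\kk$-modules $V$ have a common finite upper bound.

Let $M$ be a simple $(\g,\kk)$-module and fix a simple finite-dimensional $\kk$-submodule $M_0\subset M$. The $\kk$-module $\Ue(\g)\otimes M_0$, with the adjoint action on the first factor, is locally finite, and the centre of $\kk$ acts on it diagonalizably. Hence it is semisimple, and so is its quotient $M$. In particular $[M:V]=\dim\Hom_\kk(V,M)$. We do not assume that the action of $\kk$ on $M$ integrates to $K$.

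\subsection{Associated varieties}
Let $\Ue_n$ be the standard filtration of $\Ue(\g)$, and put
$$I:=\Ann_{\Ue(\g)}M,\qquad A:=\Ue(\g)/I,\qquad A_n:=\Ue_n/(I\cap\Ue_n),\qquad M_n:=\Ue_nM_0.$$
Let $J$ be the annihilator in $\Sa(\g)=\F[\g^*]$ of $\gr M=\bigoplus_{n\ge0}M_n/M_{n-1}$, where $M_{-1}=0$. The zero sets of $J$ and of $\gr I$ in $\g^*$ are denoted by $\Var(M)$ and $\GVar(M)$ respectively. For large $n$, the numbers $\dim M_n$ and $\dim A_n$ are polynomials in $n$ of degrees $\dim\Var(M)$ and $\dim\GVar(M)$. Each $M_n$ is $\kk$-stable, so $J$ contains $\kk$ as well as $\gr I$. Thus
$$\Var(M)\subset\GVar(M)\cap\kk^\bot,$$
where $\kk^\bot$ is the kernel of the restriction map $\mu:\g^*\to\kk^*$. By Joseph's theorem~\cite{Jo}, $\GVar(M)$ is the closure of a single nilpotent coadjoint orbit.

\subsection{Coisotropic actions}
We write $\xi x$ for the coadjoint action of $\xi\in\g$ on $x\in\g^*$, and $\kk_x$ for the stabilizer of $x$ in $\kk$. The identity $\langle\xi x,\eta\rangle=-\langle\eta x,\xi\rangle$ gives
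\begin{gather}
\xi x\in\kk^\bot\iff\langle\kk x,\xi\rangle=0,\label{Eperp}\\
\mu(\g x)=\{\ell\in\kk^*\mid \ell(\kk_x)=0\}.\label{Eimage}
\end{gather}
The Kirillov--Kostant form on $\g x=T_x(Gx)$ is $\omega(\xi x,v)=\langle v,\xi\rangle$, so the skew-orthogonal complement of $\kk x$ is $\g x\cap\kk^\bot$. Accordingly, the closure of a coadjoint orbit $\mathcal O$ is called {\it $K$-coisotropic} if
\begin{equation}\g x\cap\kk^\bot\subset\kk x\label{Ecois}\end{equation}
for all $x$ in a dense open subset of $\mathcal O$.

\section{Main theorem}
\begin{theorem}[Petukhov]\label{Tmain}
Let $\kk$ be an algebraically reductive subalgebra of a semisimple Lie algebra $\g$. A simple $(\g,\kk)$-module $M$ is bounded if and only if $\GVar(M)$ is $K$-coisotropic.
\end{theorem}
Section~\ref{Smom} contains the geometric part of the proof. We return to modules in Section~\ref{Sproof}.

\section{The moment map}\label{Smom}
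In this section $X\subset\g^*$ is the closure of a nilpotent orbit $\mathcal O$, and $Z:=\overline{\mu(X)}$. Both are irreducible $K$-stable cones. Let $\fm\subset\Sa(\kk)^K$ be the ideal of invariants without constant term and let $\mathcal N\subset\kk^*$ be its zero set. Besides complete reducibility, we use the following classical facts, see~\cite{VP}.

$\bullet$ The closure of any $K$-orbit in $\g^*$ contains a closed orbit, and the points of a closed orbit have reductive stabilizers (Matsushima).

$\bullet$ An invariant form identifies $\mathcal N$ with the set of nilpotent elements of $[\kk,\kk]$. Hence, by the Jacobson--Morozov theorem, $z\in\kk z$ for all $z\in\mathcal N$. Likewise $x\in\g x$ for all $x\in X$.

$\bullet$ The quotient map $\pi:\kk^*\to\Spec\Sa(\kk)^K$ has finite fibres on $\ft^*$ (Chevalley). Here $\ft$ is the Lie algebra of a maximal torus $T\subset K$, we fix a triangular decomposition $\kk=\fn^-\oplus\ft\oplus\fn$, and elements of $\ft^*$ are extended by zero on $\fn^-\oplus\fn$.

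\begin{lemma}\label{Lnull}
If $X$ is $K$-coisotropic, then every homogeneous $f\in\Sa(\g)^K$ of positive degree vanishes on $X\cap\mu^{-1}(\mathcal N)$.
\end{lemma}
\begin{proof}
For any $q\in\Sa(\g)^K$ the differential $d_xq\in\g$ vanishes on $\kk x$, so $(d_xq)x\in\g x\cap\kk^\bot$ by~(\ref{Eperp}). For general $x\in\mathcal O$ this vector lies in $\kk x$ by~(\ref{Ecois}), and is therefore killed by $d_xf$. By continuity,
\begin{equation}\langle(d_xq)x,d_xf\rangle=0\quad\text{for all }x\in X,\ q\in\Sa(\g)^K.\label{Ecomm}\end{equation}

Now let $x\in X\cap\mu^{-1}(\mathcal N)$. This set is closed and $K$-stable, and $f$ is constant on $\overline{Kx}$. So we may assume that $Kx$ is closed, and then $H:=K_x$ is reductive. The natural surjections $\g\to\g x$ and $\kk\to\kk\mu(x)$ are $H$-equivariant, and their targets contain the $H$-fixed vectors $x$ and $\mu(x)$. Hence there are $h\in\g^H$ and $h'\in\kk^H$ with
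$$hx=x,\qquad h'\mu(x)=\mu(x).$$
Put $\xi:=h-h'\in\g^H$. Then $\xi x=x-h'x$ lies in $\kk^\bot$, so $\xi$ vanishes on $\kk x$ by~(\ref{Eperp}).

A standard argument shows that such a $\xi$ is the differential of an invariant. Namely, $kx\mapsto k\xi$ is a well-defined $K$-invariant section of the conormal bundle of the smooth closed subvariety $Kx\cong K/H$ of $\g^*$. If $P\subset\Sa(\g)$ is the ideal of $Kx$, then $q\mapsto dq|_{Kx}$ maps $P$ equivariantly onto the space $P/P^2$ of sections of this bundle. Since $K$ is reductive, our section lifts to some $q\in P^K$, and $d_xq=\xi$.

Applying~(\ref{Ecomm}) to this $q$ and using Euler's identity, we get
\[0=\langle x-h'x,d_xf\rangle=\langle x,d_xf\rangle=(\deg f)f(x).\qedhere\]
\end{proof}

Next we give a sufficient condition for coisotropy. Let $Y$ be an irreducible closed $K$-stable subvariety of $X\cap\kk^\bot$. Denote by $\fa\subset\ft^*$ the linear span of the highest weights of the $K$-module $\F[Y]$. Put $r:=\dim\fa$, and let $d$ be the number of positive coroots of $\kk$ which do not vanish identically on $\fa$.

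\begin{lemma}\label{Limage}
We have $\fa\subset Z$.
\end{lemma}
\begin{proof}
Choose highest weight vectors $f_1,\dots,f_r\in\F[Y]$ whose weights $\lambda_1,\dots,\lambda_r$ form a basis of $\fa$. As $Y$ is irreducible, there is a point $y\in Y$ at which no $f_i$ vanishes.

We first check that $\mu(\g y)\subset Z$. Let $p$ be a homogeneous polynomial vanishing on the cone $Z$, so that $p\circ\mu$ vanishes on $Gy$. Since $\mu(y)=0$, the polynomial $p(\mu(y+v))=p(\mu(v))$ is homogeneous in $v$. It therefore vanishes on the tangent cone of $Gy$ at $y$, which is $\g y$. Thus $p$ vanishes on $\mu(\g y)$, as required.

Define $\ell_i\in\kk^*$ by
$$\ell_i(\eta):=(\eta f_i)(y)/f_i(y),\qquad\eta\in\kk.$$
Then $\ell_i$ vanishes on $\kk_y$ and on $\fn$, and $\ell_i|_\ft=\lambda_i$. Given $\lambda=\sum c_i\lambda_i\in\fa$, put $\ell:=\sum c_i\ell_i$. By~(\ref{Eimage}) we have $\ell\in\mu(\g y)\subset Z$. The difference $\ell-\lambda$ vanishes on $\ft\oplus\fn$, so it is a sum of $T$-eigenvectors whose weights are positive roots. A strictly dominant one-parameter subgroup of $T$ contracts it to $0$ and fixes $\lambda$. Hence $\lambda\in\overline{T\ell}\subset Z$.
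\end{proof}

\begin{corollary}\label{Cdim}
If $\dim X\le2r+2d$, then $X$ is $K$-coisotropic.
\end{corollary}
\begin{proof}
Let $e$ be the maximal dimension of a $K$-orbit in $Z$. It is attained on a dense open subset of $Z$. The orbit of a general point of $\fa$ has dimension $2d$, so $e\ge2d$ by Lemma~\ref{Limage}. The same lemma gives $\dim\overline{\pi(Z)}\ge\dim\overline{\pi(\fa)}=r$. A general fibre of $\pi|_Z$ contains an orbit of dimension $e$, and so $\dim Z\ge r+e$.

For general $x\in\mathcal O$ we have $\dim\kk\mu(x)=e$ and, by generic smoothness, $\dim\mu(\g x)=\dim Z$. By~(\ref{Eimage}), $\dim\kk x=\dim Z$ as well. Computing the kernels of $\mu$ on $\g x$ and on $\kk x$, we find
\begin{align*}
\dim(\g x\cap\kk^\bot)&=\dim X-\dim Z\le(2r+2d)-(r+e)\le r,\\
\dim(\kk x\cap\kk^\bot)&=\dim Z-e\ge r.
\end{align*}
The second space is contained in the first, so they coincide. This gives~(\ref{Ecois}).
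\end{proof}

\section{Proof of Theorem~\ref{Tmain}}\label{Sproof}
Let $M$ be a simple $(\g,\kk)$-module and put $X:=\GVar(M)$. We prove the two implications separately.

\begin{proposition}\label{P1}
If $M$ is bounded, then $X$ is $K$-coisotropic.
\end{proposition}
\begin{proposition}\label{P2}
If $X$ is $K$-coisotropic, then $M$ is bounded.
\end{proposition}

The first of these uses the Gabber--Joseph inequality, see~\cite[Theorem~9.11]{KL}. For completeness we include a proof, modelled on Joseph's proof of Bernstein's inequality.

\begin{lemma}\label{LGJ}
We have $\dim X\le2\dim\Var(M)$.
\end{lemma}
\begin{proof}
Since $G$ is generated by root subgroups, there are root vectors $e_1,\dots,e_s\in\g$ such that $G=\exp(\F\ad e_1)\cdots\exp(\F\ad e_s)$, see~\cite[7.5]{H}. Put $c:=3s$. As $(\ad e_i)^4$ kills $\g$, the operator $(\ad e_i)^{3n+1}$ kills $\Ue_n$. So for $u\in\Ue_n$ the linear span $E$ of the orbit $Gu$ lies in $\Ue(\g)\,u\,\Ue_{cn}$.

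Suppose that $uM_{cn}=0$. Then $EM_0=0$. The vectors of $M$ killed by $E$ form a $\g$-submodule, because $[\g,E]\subset E$. Hence $EM=0$ and $u\in I$. Thus $A_n$ embeds in $\Hom_\F(M_{cn},M_{cn+n})$, and the lemma follows by comparing degrees of growth.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
Let $C$ bound the multiplicities of $M$. The action of $\kk$ on the quotients $M_n/M_{n-1}$ makes $\gr M$ a $\kk$-module isomorphic to $M$. The action map
$$\Sa(\g)\to\Hom_\F(M_0,\gr M)\cong M_0^*\otimes M$$
is $\kk$-equivariant, and its kernel is $J$ since $M_0$ generates $\gr M$. As $K$ is connected, it preserves $J$ and each irreducible component of $\Var(M)$. Let $Y$ be a component of maximal dimension, and define $\fa,r,d$ as in Section~\ref{Smom}.

The $\kk$-module $\F[Y]$ is a subquotient of $M_0^*\otimes M$. For a simple finite-dimensional $\kk$-module $V$ with highest weight vector $v$, the module $V\otimes M_0$ is generated over $\fn^-$ by $v\otimes M_0$, so it has at most $\dim M_0$ simple summands. Therefore
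$$[\F[Y]:V]\le\dim\Hom_\kk(V\otimes M_0,M)\le C\dim M_0.$$

Let $\F[Y]_{\le n}$ be the image in $\F[Y]$ of the polynomials of degree at most $n$. Its highest weights are sums of at most $n$ weights of $\g$, so they have size $O(n)$. They belong to the lattice of characters of $T$ lying in $\fa$, which has rank $r$, so there are $O(n^r)$ of them. By Weyl's formula, the simple module with such a highest weight $\lambda$ has dimension
$$\prod_{\alpha>0}\frac{\langle\lambda+\rho,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}=O(n^d),$$
because at most $d$ factors differ from 1. Hence $\dim\F[Y]_{\le n}=O(n^{r+d})$, that is, $\dim Y\le r+d$. Lemma~\ref{LGJ} now gives $\dim X\le2r+2d$, and Corollary~\ref{Cdim} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
Put $R:=\gr A=\Sa(\g)/\gr I$. The algebra $R^K$ is the image of $\Sa(\g)^K$, and by Hilbert's theorem it is generated by finitely many homogeneous elements of positive degree. By Lemma~\ref{Lnull} and the Nullstellensatz, each generator has a power in $(\fm R)^K=\fm R^K$. Hence $N:=\dim R^K/\fm R^K$ is finite. By the graded Nakayama lemma, $N$ homogeneous elements generate $R^K$ as an $\Sa(\kk)^K$-module. Complete reducibility gives $\gr(A^K)=R^K$ and $\gr(\Ue(\kk)^K)=\Sa(\kk)^K$. Lifting the generators to $u_1,\dots,u_N\in A^K$ and inducting on the degree, we obtain
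\begin{equation}A^K=u_1\Ue(\kk)^K+\dots+u_N\Ue(\kk)^K.\label{Efin}\end{equation}

Let $V$ be a simple $\kk$-submodule of $M$, with inclusion $\phi:V\to M$. The classical argument of~\cite[9.1.6]{D} shows that $\phi$ generates $\Hom_\kk(V,M)$ over $A^K$. Indeed, consider the map
$$A\to\Hom_\F(V,M),\qquad u\mapsto u\circ\phi.$$
By Burnside's theorem $\Ue(\kk)$ realizes every endomorphism of $V$, and $Av=M$ for $0\ne v\in V$. So the image contains all maps of rank one, and the map is onto. It is also equivariant for the adjoint action of $\kk$ on $A$, which is semisimple. Taking invariants, we get $\Hom_\kk(V,M)=A^K\phi$.

Since $\Ue(\kk)^K$ acts on $V$ by scalars, (\ref{Efin}) shows that this space is spanned by $u_1\phi,\dots,u_N\phi$. Thus $[M:V]\le N$ for every $V$.
\end{proof}

\begin{thebibliography}{TZh}
\bibitem[AP]{AP} R.~Avdeev, A.~Petukhov, {\it Spherical actions on flag varieties}, Sb. Math. {\bf 205} (2014), 1223--1263.
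\bibitem[D]{D} J.~Dixmier, {\it Enveloping algebras}, Grad. Stud. Math. {\bf 11}, AMS, 1996.
\bibitem[H]{H} J.~Humphreys, {\it Linear algebraic groups}, Grad. Texts in Math. {\bf 21}, Springer, 1975.
\bibitem[Jo]{Jo} A.~Joseph, {\it On the associated variety of a primitive ideal}, J. Algebra {\bf 93} (1985), 509--523.
\bibitem[Ki]{Ki} M.~Kitagawa, {\it Uniformly bounded multiplicities, polynomial identities and coisotropic actions}, arXiv:2109.05555.
\bibitem[Kn]{Kn} F.~Knop, {\it The asymptotic behavior of invariant collective motion}, Invent. Math. {\bf 116} (1994), 309--328.
\bibitem[KL]{KL} G.~Krause, T.~Lenagan, {\it Growth of algebras and Gelfand--Kirillov dimension}, revised edition, Grad. Stud. Math. {\bf 22}, AMS, 2000.
\bibitem[Lo]{Lo} I.~Losev, {\it Algebraic Hamiltonian actions}, Math. Z. {\bf 263} (2009), 685--723.
\bibitem[PS]{PS} I.~Penkov, V.~Serganova, {\it On bounded generalized Harish-Chandra modules}, Ann. Inst. Fourier {\bf 62} (2012), 477--496.
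\bibitem[P1]{P1} A.~Petukhov, {\it Bounded reductive subalgebras of $\mathfrak{sl}_n$}, Transform. Groups {\bf 16} (2011), 1173--1182.
\bibitem[P2]{P2} A.~Petukhov, {\it On annihilators of bounded $(\g,\kk)$-modules}, J. Lie Theory {\bf 28} (2018), 1137--1147; arXiv:1710.03737.
\bibitem[TZh]{TZh} D.~Timashev, V.~Zhgoon, {\it Hamiltonian actions on symplectic varieties with invariant Lagrangian subvarieties}, arXiv:1109.5239.
\bibitem[VP]{VP} E.~Vinberg, V.~Popov, {\it Invariant theory}, in: Algebraic geometry IV, Encyclopaedia Math. Sci. {\bf 55}, Springer, 1994.
\end{thebibliography}
\end{document}
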